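\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Riem}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}

\title{On the dynamics of higher-derivative gravity in the limit of large masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quadratic gravity and regularised effective field theories of gravity as the length scale $\sqrt\eps$ of the higher-derivative terms tends to zero. In this singular limit the additional modes, some of them ghosts, become infinitely heavy, and one formally recovers Einstein's equations. We justify the limit for non-tachyonic masses, without smallness or symmetry assumptions on the Einstein solution. On every compact part of a globally hyperbolic solution (nondegenerate, if space is closed), the perturbation series is the asymptotic expansion of exact solutions. These solutions are stable under polynomially small changes of their Cauchy data.
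\end{abstract}

\section{Introduction}

When general relativity is regarded as an effective field theory, its action is corrected by terms with more derivatives. We consider a four-dimensional Lorentzian metric $g$ and a real scalar field $\psi$ with action
\begin{equation}\label{action}
\int \Big( R+\eps R^{ab}F(\eps\Box)G_{ab}+\cL_\eps-\nabla^a\psi\nabla_a\psi-2U(\psi)\Big)\,d\mathrm{vol}_g .
\end{equation}
Here $G$ is the Einstein tensor and $\Box=\nabla^a\nabla_a$. The potential $U$ is smooth and may include a cosmological constant. The scalar $\cL_\eps$ is a polynomial in $\eps$, the Riemann tensor and its covariant derivatives. The polynomial $F$, of degree $n\ge0$, is defined by
\begin{equation}\label{poly}
P(z):=1+zF(z)=\prod_{j=1}^{n+1}\Big(1-\frac{z}{m_j^2}\Big)=\sum_{j=0}^{n+1}p_jz^j,\qquad 0<m_1<\dots<m_{n+1}.
\end{equation}
Terms of this kind were used by Figueras, Held and Kov\'acs \cite{FHK} to regularise the initial value problem for general $\cL_\eps$. The field equations are
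\begin{equation}\label{field}
\cF_\eps(g,\psi):=\big(\cE_\eps(g,\psi),\ \Box\psi-U'(\psi)\big)=0,
\end{equation}
where $-\cE_\eps$ is the variational derivative of \eqref{action} with respect to $g$. Up to terms quadratic in the curvature, $\cE_\eps$ equals $P(\eps\Box)G+H_\eps-T$. Here $H_\eps$ is the contribution of $\cL_\eps$ and $T_{ab}=\nabla_a\psi\nabla_b\psi-g_{ab}(\frac12\nabla^c\psi\nabla_c\psi+U)$. We assume one of the following.
\begin{itemize}
\item[(A)] $H_\eps=\sum_{k=1}^{n+1}\eps^kH_k$, where $H_k$ is a linear combination, with coefficients polynomial in $\eps$, of contracted products of the tensors $\nabla^j\Rm$ with $j\le k-1$ and $\nabla^j\Ric$ with $j\le\min(k,n)$.
\item[(B)] $n=0$ and $\cL_\eps=\frac{\eps}{6}(m_0^{-2}-m_1^{-2})R^2$ with $m_0>0$.
\end{itemize}
Case (B) is Stelle's quadratic gravity \cite{Stelle} with arbitrary positive masses $m_1/\sqrt\eps$ for the spin-two ghost and $m_0/\sqrt\eps$ for the scalar mode. Case (A) with $n\ge2$ contains the cubic and quartic theories
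\[
\cL_\eps=c\,\eps^2R_{ab}{}^{cd}R_{cd}{}^{ef}R_{ef}{}^{ab}+\eps^3\cL',
\]
with $\cL'$ any polynomial in $\Rm$. Indeed, in the variation of the cubic term every second derivative of $\Rm$ contains a divergence, which the Bianchi identity converts into $\nabla^2\Ric$. Case (A) also contains every finite truncation $\sum_{k=1}^{k_0}\ell^{2k}\cL^{(k)}$, where $\cL^{(k)}$ has $2k+2$ derivatives, if one regularises with $n\ge2k_0$ and $\eps^3=\ell^2$.

The system \eqref{field} has order $2n+4$. For $\eps=0$ it collapses to the Einstein equations
\begin{equation}\label{einstein}
G=T,\qquad \Box\psi=U'(\psi).
\end{equation}
In practice one starts from a solution $(g_0,\psi_0)$ of \eqref{einstein} and solves \eqref{field} order by order in $\eps$, which discards the additional modes; see \cite{FW} for a discussion. We call a sequence of smooth pairs $(g_k,\psi_k)$ a \emph{formal solution} on an open set if, for each $N\ge1$, the partial sum
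\[
(g^N,\psi^N):=\sum_{k<N}\eps^k(g_k,\psi_k)
\]
satisfies $\cF_\eps(g^N,\psi^N)=O(\eps^N)$ there, locally uniformly with all derivatives. The question is whether such a series describes actual solutions of \eqref{field} over times that do not shrink with $\eps$. Our answer is the following approximation theorem.

\begin{theorem}\label{main}
Assume {\rm(A)} or {\rm(B)}. Let $(g_0,\psi_0)$ be a smooth, connected, globally hyperbolic solution of \eqref{einstein} whose Cauchy surfaces are non-compact or carry no Killing initial data. Let $O$ be an open set with compact closure. Then $(g_0,\psi_0)$ is the leading term of a formal solution on $O$ with the following property. For all $N\ge1$ and $r\ge2n+4$ there are $C,\eps_0>0$ such that, for every $\eps\in(0,\eps_0]$, the system \eqref{field} has a solution $(g_\eps,\psi_\eps)$ on $O$ with
\[
\norm{(g_\eps,\psi_\eps)-(g^N,\psi^N)}_{C^r(O)}\le C\eps^N .
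\]
\end{theorem}

Killing initial data are the elements of the cokernel of the linearised constraint map. In vacuum they correspond to Killing fields \cite{Moncrief}. No such condition is imposed in the non-compact case, which includes all globally hyperbolic, asymptotically flat black hole spacetimes. Theorem~\ref{precise} below is stronger: the same conclusion holds for all constrained Cauchy data that are polynomially close to those of the series.

\begin{remark}
The formal expansion does not see the location of the roots of $P$, but stability does. For $\cL_\eps=0$ and $U=0$, a root $z$ produces transverse traceless waves on Minkowski space with $\eps(\omega^2-|\xi|^2)=z$. If $z\notin[0,\infty)$, some of these grow like $e^{ct/\sqrt\eps}$. For positive roots there is no such growth on flat space, but the conserved energy is indefinite and gives no control.
\end{remark}

\begin{remark}\label{difficulty}
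Written as a system of wave equations for $g$ and its curvature, \eqref{field} contains couplings of size $\eps^{-1}$, see \eqref{error}. A direct use of Gronwall's lemma therefore gives nothing on a fixed time interval. In addition, all factors $\eps\Box-m_j^2$ have the same characteristics, so the operator of order $2n+4$ gains only $n+2$ derivatives.
\end{remark}

To remove the singular coupling we use the idea of Griesemer, Schmid and Schneider \cite{GSS} for the mean-field polaron. One integrates by parts against the rapidly oscillating field, which amounts to a change of variables, and one chooses norms in which the resulting loss of derivatives is harmless. Here the change of variables is the splitting into massless and massive fields of Pais and Uhlenbeck \cite{PU}. We apply it only to the lower derivatives of the error. Higher derivatives are estimated from the untransformed equations, each at the price of one factor $\eps$.

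The closest earlier results are the local well-posedness theorems of Noakes \cite{Noakes} for quadratic gravity and of \cite{FHK} for the regularised theories. They concern fixed couplings and give no uniform lifespan as $\eps\to0$. We borrow from them the use of the Ricci tensor as an independent unknown. On the degeneracy of the principal part see also \cite{TAB}. For scalar models on flat spacetime, the validity of effective equations was studied rigorously in \cite{RW}, and that of regularised equations numerically in \cite{FKY}. Lovelock and Horndeski theories have second-order equations and are well posed at weak coupling \cite{KR}, so that no additional modes appear. The general relativistic limit of $f(R)$ gravity, whose only additional mode is a scalar, is treated by LeFloch and Ma \cite{LM}. We know of no earlier justification of the limit in the presence of massive spin-two modes. We also use three familiar devices: norms containing time derivatives \cite{BK}, approximate solutions of high order \cite{Gues}, and the solution of constraints modulo a cokernel \cite{CS}.

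Our signature is $(-+++)$. We write $\check S=S-\frac12g\tr S$ for a symmetric tensor $S$, so that $G$ is the trace reverse of $\Ric$. The symbol $S*S'$ stands for a linear combination of contractions of $S\otimes S'$. Constants $C$ are independent of $\eps$. Until Section~\ref{stelle} we assume (A).

\section{Spaces and operators}

Let $\Sigma$ be a closed connected three-manifold and $M=[0,T_0]\times\Sigma$. We identify $\Sigma$ with $\{t=0\}$. On $M$ we fix a smooth pair
\[
g_0=-\beta^2dt^2+h_t,\qquad \psi_0 ,
\]
which solves \eqref{einstein} on a relatively open set $\Omega\subset M$. We assume that $\Omega$ contains the causal past of each of its points, and that
\begin{itemize}
\item[(S)] $\Sigma\not\subset\overline\Omega$, or $\Sigma$ carries no Killing initial data.
\end{itemize}
The setting of Theorem~\ref{main} will be reduced to this one in Section~\ref{result}. All metrics below lie in a small fixed $C^0$-neighbourhood of $g_0$, in which $-g^{00}$ and $(g^{ij})$ are uniformly positive.

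Let $D$ be the Levi-Civita connection of the Riemannian metric $dt^2+h_0$, which we also use to measure tensors. We put
\[
L_g:=g^{ab}D_aD_b,\qquad |w|_k(t):=\sum_{j\le k}\norm{D^jw(t)}_{L^2(\Sigma)} .
\]
These norms include time derivatives. For $k\ge2$, Sobolev's inequalities on $\Sigma$ give $\sup_\Sigma|D^{k-2}w|\le C|w|_k$ and $|w\otimes w'|_k\le C|w|_k|w'|_k$. Consequently
\begin{equation}\label{moser}
|f(w)-f(w')|_k\le C|w-w'|_k
\end{equation}
for a smooth function $f$, which may also depend on the point, as long as $|w|_k$ and $|w'|_k$ are bounded.

\begin{lemma}\label{energy}
Let $k\ge3$ and $|g|_k\le C_1$. There is a constant $C$, independent of $\mu\ge0$, such that
\[
|w|_{k+1}(t)\le C\Big(|w|_{k+1}(0)+\mu|w|_k(0)+\int_0^t|L_gw-\mu^2w|_k\,dt'\Big).
\]
\end{lemma}

\begin{proof}
Put $f=L_gw-\mu^2w$ and $w_j=D^jw$ for $j\le k$. Then $L_gw_j-\mu^2w_j=D^jf+[L_g,D^j]w$. By the product estimate, the commutator has $L^2$-norm at most $C|w|_{k+1}$. Multiply by $D_tw_j$ and integrate over the slice. The mass term is an exact time derivative, so
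\[
e:=\sum_{j\le k}\int_\Sigma\Big(-g^{00}|D_tw_j|^2+g^{il}\langle D_iw_j,D_lw_j\rangle+(1+\mu^2)|w_j|^2\Big)
\]
satisfies $e'\le Ce+C|f|_k\sqrt e$. Now apply Gronwall's lemma.
\end{proof}

By a \emph{graded system} we mean finitely many equations $L_gW=f_W$ for tensor fields $W$ with levels $l(W)\in\{0,\dots,q\}$. Here $f_W$ is a smooth function of the point and of the derivatives $D^jW'$ with $j\le l(W)-l(W')+1$. The metric $g$ is either given or one of the unknowns of level $0$. Such systems are hyperbolic in the sense of Leray \cite{Leray}, and we recall the standard facts.

\begin{lemma}\label{leray}
Let $s\ge4$, and consider a graded system with sufficiently regular coefficients and data $(W,D_tW)|_\Sigma$.
\begin{itemize}
\item[(i)] For $k\ge2$ the equations express $D_t^kW$ through tangential derivatives of the $D_t^{k'}W'$ with $k'+l(W')<k+l(W)$.
\item[(ii)] There is a unique local solution for which $\sum_W|W|_{s+1+q-l(W)}$ is finite and continuous in $t$. It extends as long as this sum stays bounded and $g$ stays inside the fixed neighbourhood of $g_0$.
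\item[(iii)] Suppose that $g$ is given and that the system is linear and homogeneous near the causal past $J$ of a compact set. If the data vanish near $J\cap\Sigma$, then the solution vanishes on $J$.
\end{itemize}
\end{lemma}

Part (i) follows by differentiating the equations. Parts (ii) and (iii) come from the usual iteration and from the energy inequality, localised to backward cones for (iii). The inequality is applied to $W$ with $k=s+q-l(W)$, and $|f_W|_k$ is then controlled by the sum in (ii).

We next analyse $\cE_\eps$. For a one-form $Z$ put $\sK(Z)_{ab}=\nabla_{(a}Z_{b)}-\frac12g_{ab}\dv Z$. Then
\begin{equation}\label{K}
\dv\sK(Z)=\tfrac12\widetilde\Box Z,\qquad
\sK(Z)(\nabla t,\cdot)=\tfrac12g^{00}\partial_tZ\ \text{ on }\Sigma\ \text{ if }Z|_\Sigma=0,
\end{equation}
where $\widetilde\Box Z:=\Box Z+\Ric\cdot Z$. For a symmetric tensor $A$, let $H_k(g,A)$ be obtained from $H_k$ by replacing the factors $\nabla^j\Ric$ in (A) by $\nabla^jA$.

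\begin{lemma}\label{structure}
There is an expression
\[
\widetilde\cE(g,A,\psi)=P(\eps\Box)\check A-T+\sum_{k=1}^{n+1}\eps^kE_k(g,A)
\]
with the following properties.
\begin{itemize}
\item[(i)] $\widetilde\cE(g,\Ric,\psi)=\cE_\eps(g,\psi)$.
\item[(ii)] $E_k$ is a sum of $H_k(g,A)$, of $A*\Box^{k-1}A$, of $\Rm*\Box^{k-1}A$, and of terms
\[
\nabla^i\Box^pA*\nabla^{2-i}\Box^qA,\qquad \nabla\Box^p\big(\Rm*\nabla\Box^qA+\nabla A*\Box^qA\big)
\]
with $0\le i\le2$ and $p+q=k-2$.
\item[(iii)] If $R_{ab}-A_{ab}=\nabla_{(a}V_{b)}$ for a one-form $V$, then
\[
\dv(\widetilde\cE+T)=-\tfrac12p_{n+1}\eps^{n+1}\Box^{n+2}V+\sum_{i\le n+1,\ i+j\le n+2}c_{ij}\nabla^j\Box^iV,
\]
with coefficients $c_{ij}$ built from $\eps$, $g$, $A$ and their derivatives.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y=\Ric-A$, $X=F(\eps\Box)\check A$ and $I(g,A)=\int\langle A,X\rangle\,d\mathrm{vol}_g$. Variations are compactly supported. The variational derivative of $I$ with respect to $A$ is $2X$. Let $\Theta$ be the one with respect to $g$. The variation of $\Box S$ in the direction $\gamma$ is $\gamma*\nabla^2S+\nabla\gamma*\nabla S+\nabla^2\gamma*S$. Hence, after integration by parts, the coefficient of $\eps^{k-1}$ in $\Theta$ consists of terms $A*\Box^{k-1}A$ and $\nabla^i\Box^pA*\nabla^{2-i}\Box^qA$ as in (ii).

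The linearised Ricci tensor is
\[
(\Ric'\gamma)_{ab}=-\tfrac12\Box\gamma_{ab}+\nabla_{(a}\nabla^c\check\gamma_{b)c}+\Rm*\gamma .
\]
Taking its adjoint, we define
\[
J(g,A):=\Theta+2(\Ric')^*X=\Theta-\Box X+2\sK(\dv X)+\Rm*X .
\]
By the chain rule, $\cE_\eps=G-\eps J(g,\Ric)+H_\eps-T$. The diffeomorphism invariance of $I$, together with $\Ric'\Lie_\xi g=\Lie_\xi\Ric$, gives $\int\langle J,\Lie_\xi g\rangle=2\int\langle X,\Lie_\xi Y\rangle$ for every vector field $\xi$. Thus
\begin{equation}\label{divJ}
\dv J=X*\nabla Y+\nabla X*Y .
\end{equation}

Now use the commutation formula $\nabla\Box S-\Box\nabla S=\Rm*\nabla S+\nabla\Ric*S$ repeatedly, writing $\Ric=A+Y$ in its last term. This yields
\[
\dv X=F(\eps\Box)\dv\check A+Z_1+Z_2 .
\]
Here $Z_1$ is a sum of terms $\eps^{p+q+1}\Box^p(\Rm*\nabla\Box^qA+\nabla A*\Box^qA)$, and $Z_2$ is a sum of terms $\eps^{p+q+1}\Box^p(\nabla Y*\Box^qA)$, both with $p+q\le n-1$. With $H(g,A)=\sum_k\eps^kH_k(g,A)$ we set
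\begin{align*}
\widetilde\cE&:=\check A-\eps J+2\eps\sK\big(F(\eps\Box)\dv\check A+Z_2\big)+H(g,A)-T\\
&\phantom{:}=P(\eps\Box)\check A-\eps\big(\Theta+\Rm*X+2\sK(Z_1)\big)+H(g,A)-T .
\end{align*}
The first line gives (i), since $\dv G=0$. The second line gives (ii).

For (iii), take the divergence of the first line and use \eqref{K} and $\dv H(g,\Ric)=0$:
\begin{align*}
\dv(\widetilde\cE+T)={}&\dv\check A+\eps\widetilde\Box F(\eps\Box)\dv\check A-\eps\dv J+\eps\widetilde\Box Z_2\\
&+\dv\big(H(g,A)-H(g,\Ric)\big).
\end{align*}
Give $\nabla^j\Box^iV$ the weight $i+j$. Applying $\nabla$ or $\Box$ to a linear expression in such terms raises the weight by at most one. Since $\dv\check A=-\frac12\widetilde\Box V$, the first two terms equal $-\frac12p_{n+1}\eps^{n+1}\Box^{n+2}V$ plus terms of weight at most $n+1$. By \eqref{divJ} the third term is linear in $\nabla V$ and $\nabla^2V$. The fourth arises from $\nabla^2V$ by at most $n$ applications of $\Box$, so it has weight at most $n+2$ and $i\le n$. The last is linear in the $\nabla^jY$ with $j\le n+1$, hence in the $\nabla^jV$ with $j\le n+2$.
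\end{proof}

By (ii) and (A), $E_k(g,A)$ contains at most $2n$ derivatives of $A$, and $E_k(g,\Ric)$ contains at most $2k+1$ derivatives of $g$. Since $G(\nabla t,\cdot)$ contains no second time derivatives of $g$, the \emph{constraint map}
\[
\cC_\eps(g,\psi):=\cE_\eps(g,\psi)(\nabla t,\cdot)\big|_\Sigma
\]
depends only on the \emph{Cauchy data}. These are $\partial_t^kg|_\Sigma$ for $k\le2n+3$, and $(\psi,\partial_t\psi)|_\Sigma$.

Let $\mathcal X_s=H^{s+2}\times H^{s+1}$ be the space of $z=((\gamma_0,\varphi_0),(\gamma_1,\varphi_1))$, where the $\gamma_i$ are symmetric tensors and the $\varphi_i$ are functions on $\Sigma$. Let $\cC'z$ be the derivative of the Einstein constraint map $\cC_0$ at $(g_0,\psi_0)$ in the direction $(\gamma_0+t\gamma_1,\varphi_0+t\varphi_1)$.

\begin{lemma}\label{rightinverse}
There is a finite-dimensional space $\mathcal Y$ of smooth sections vanishing on $\Sigma\cap\Omega$ such that $(z,\eta)\mapsto\cC'z+\eta$ has a right inverse $\mathsf R$, which is bounded from $H^s$ to $\mathcal X_s\times\mathcal Y$ for every $s\ge0$.
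\end{lemma}

\begin{proof}
In this proof all operations refer to $h=h_0$. Up to nonvanishing factors, the two components of $\cC'z$ are
\[
\dv\dv\gamma_0-\Delta\tr\gamma_0\qquad\text{and}\qquad\dv\gamma_1-d\tr\gamma_1 ,
\]
modulo terms with at most one derivative of $(\gamma_0,\varphi_0)$ and none of $(\gamma_1,\varphi_1)$. Restrict to $\gamma_0=fh$, $\gamma_1=\Lie_\xi h-h\dv\xi$ and $\varphi_i=0$. This gives an elliptic operator in $(f,\xi)$ with principal part $(-2\Delta f,\dv\Lie_\xi h)$. Hence the annihilator $\mathcal Z$ of the range of $\cC'$ is finite-dimensional and smooth. If $\mathcal Z=0$, take $\mathcal Y=0$.

Otherwise $\Sigma\setminus\overline\Omega\ne\emptyset$ by (S). Let $(\nu,\xi)\in\mathcal Z$, with the above factors absorbed. Pairing with $\gamma_1$ expresses $\Lie_\xi h$ linearly in $(\nu,\xi)$. Pairing with $\gamma_0$ expresses $\nabla^2\nu$ linearly in $(\nu,\xi,\nabla\nu,\nabla\xi)$. Differentiating the first relation does the same for $\nabla^2\xi$. So $(\nu,\xi,\nabla\nu,\nabla\xi)$ solves a linear ordinary differential equation along each curve, and no nonzero element of $\mathcal Z$ vanishes on an open set. We can therefore choose $\mathcal Y\subset C_c^\infty(\Sigma\setminus\overline\Omega)$ dual to $\mathcal Z$.

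In both cases, finitely many sections $\cC'z+\eta$ with $z$ smooth span a complement of the range of the elliptic operator. Together with a generalised inverse of that operator they define $\mathsf R$.
\end{proof}

\section{Solvability of the equations}

We first solve \eqref{field} formally, then solve the constraints exactly, and finally set up the evolution problem.

\begin{theorem}\label{formal}
There are smooth pairs $(g_k,\psi_k)$, $k\ge1$, on $M$ which together with $(g_0,\psi_0)$ form a formal solution on $\Omega$.
\end{theorem}

\begin{proof}
Suppose that $\cF_\eps(g^k,\psi^k)=\eps^k(S,\sigma)+O(\eps^{k+1})$ on $\Omega$, where $(S,\sigma)$ is the $k$th Taylor coefficient and is smooth on $M$. The Noether identity
\begin{equation}\label{noether}
\dv\cE_\eps=-(\Box\psi-U'(\psi))\,d\psi
\end{equation}
gives $\dv S=-\sigma\,d\psi_0$ on $\Omega$. From here on operations refer to $g_0$. We must solve $\cF_0'(g_k,\psi_k)=-(S,\sigma)$ on $\Omega$, where $\cF_0'$ is the linearisation of $\cF_0$ at $(g_0,\psi_0)$.

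By Lemma~\ref{rightinverse} there is a smooth $z$ with $\cC'z=-S(\nabla t,\cdot)$ on $\Sigma\cap\Omega$. Put $(\gamma,\varphi)=(\gamma_0+t\gamma_1,\varphi_0+t\varphi_1)$. Then
\[
\cF_0'(g_k,\psi_k)-(\sK(Z),0)=-(S,\sigma),\qquad Z:=\dv(\check g_k-\check\gamma),
\]
is a linear system of wave equations. We solve it on $M$ with the initial values and first derivatives of $(\gamma,\varphi)$. Then $Z=0$ on $\Sigma$. The choice of $z$ and \eqref{K} give $\partial_tZ=0$ on $\Sigma\cap\Omega$. The linearisation of \eqref{noether} gives $\widetilde\Box Z=0$ on $\Omega$. Hence $Z=0$ on $\Omega$.
\end{proof}

From now on we fix any formal solution on $\Omega$ that is smooth on $M$ and starts with $(g_0,\psi_0)$. We also fix a compact set $\cK\subset\Omega$ and a function $\chi\in C_c^\infty(\Omega)$ which equals $1$ on a relatively open neighbourhood $\Omega'$ of the causal past of $\cK$. We call $(\bar g,\bar\psi)$ \emph{prepared with parameters} $(N',r',C_1)$ if
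\begin{equation}\label{prepared}
\norm{(\bar g,\bar\psi)-(g^{N'},\psi^{N'})}_{C^{r'}(M)}\le C_1\eps^{N'},\qquad \cC_\eps(\bar g,\bar\psi)=0\ \text{ on }\Sigma\cap\Omega' .
\end{equation}

\begin{theorem}\label{constraints}
For all $N',r'\ge1$ there is a $C_1$ such that pairs with \eqref{prepared} exist for all sufficiently small $\eps$.
\end{theorem}

\begin{proof}
Let $s=r'+2n+4$. Let $\Delta\le0$ be the connection Laplacian of $h_0$ on $\R\oplus T^*\Sigma$. By \eqref{poly} and the spectral theorem,
\begin{equation}\label{elliptic}
\norm{P(\eps\Delta)^{-1}}_{H^{s-j}\to H^s}\le C\eps^{-j/2}\qquad(0\le j\le2n+2).
\end{equation}

\emph{Step 1: extension of the data.} Given $z\in\mathcal X_s$, put $\varphi=\varphi_0+t\varphi_1$ and $\gamma=\sum_{k\le2n+3}t^k\gamma_k/k!$, with purely spatial tensors $\gamma_k$. Let $Q$ be the linearised Einstein tensor at $g_0$ in the direction $\gamma$. Its spatial components are
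\[
Q_{ij}=\tfrac12\beta^{-2}\big(\partial_t^2\gamma_{ij}-h_{ij}\tr_h\partial_t^2\gamma\big)+\dotsb,
\]
where the omitted terms have order at most two and contain at most one time derivative. Hence the conditions
\begin{equation}\label{Qij}
\partial_t^kQ_{ij}=0\ \text{ on }\Sigma\qquad(0\le k\le2n+1)
\end{equation}
determine $\gamma_2,\dots,\gamma_{2n+3}$ recursively, as bounded linear maps $z\mapsto\gamma_k\in H^{s+2-k}$. In particular, every derivative of $(\gamma,\varphi)$ of order $j$ restricts to an element of $H^{s+2-j}(\Sigma)$.

\emph{Step 2: the linearised constraints.} We write $\equiv$ for equality modulo terms with fewer derivatives of $\gamma$. The linearised Bianchi identity reads
\begin{equation}\label{bianchi}
\beta^{-2}\partial_tQ_{0b}\equiv h^{ij}\partial_iQ_{jb}.
\end{equation}
By \eqref{Qij} it gives, on $\Sigma$, first $\partial_t^kQ_{0i}\equiv0$ for $1\le k\le2n+2$ and then $\partial_t^kQ_{00}\equiv0$ for $2\le k\le2n+2$. Since $\Box\equiv-\beta^{-2}\partial_t^2+\Delta$, it follows that $(\Box^kQ)_{0b}\equiv\Delta^kQ_{0b}$ on $\Sigma$ for $k\le n+1$. The terms $E_k(g,\Ric)$ and $\Delta^kT$ contain at most $2k+1$ derivatives. So the derivative of $\cC_\eps$ at $(g_0,\psi_0)$ in the direction $(\gamma,\varphi)$ is
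\begin{equation}\label{linC}
P(\eps\Delta)\,\cC'z+\sum_{k=1}^{n+1}\eps^kR_kz,
\end{equation}
with uniformly bounded operators $R_k:\mathcal X_s\to H^{s+1-2k}$.

\emph{Step 3: contraction.} For $z\in\mathcal X_s$ and $\eta\in\mathcal Y$ define
\[
\Xi(z,\eta)=P(\eps\Delta)^{-1}\big[\cC_\eps(g^{N'}+\gamma,\psi^{N'}+\varphi)-\cC_\eps(g^{N'},\psi^{N'})+\eta\big].
\]
The map $\cC_\eps$ is a sum over $0\le k\le n+1$ of $\eps^k$ times smooth functions of derivatives of order at most $2k+2$. Each $H^{s-2k}$ is an algebra. So by \eqref{elliptic}, $\Xi$ maps a fixed ball into $H^s$ with uniformly bounded first and second derivatives. For the same reason, replacing the base point $(g^{N'},\psi^{N'})$ by $(g_0,\psi_0)$ changes $\Xi'(0)$ by $O(\eps)$. Thus \eqref{elliptic} and \eqref{linC} give
\[
\norm{\Xi'(0)(z,\eta)-\cC'z-\eta}_{H^s}\le C\sqrt\eps\,\norm{(z,\eta)} .
\]
For small $\eps$, the derivative of $\Xi\circ\mathsf R$ is therefore within $\frac12$ of the identity on a ball independent of $\eps$. By the contraction principle, the equation
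\[
\Xi(z,\eta)=-P(\eps\Delta)^{-1}\big[\chi\,\cC_\eps(g^{N'},\psi^{N'})\big],
\]
whose right-hand side is $O(\eps^{N'})$, has a solution of size $O(\eps^{N'})$. The pair $(\bar g,\bar\psi)=(g^{N'}+\gamma,\psi^{N'}+\varphi)$ satisfies $\cC_\eps(\bar g,\bar\psi)=(1-\chi)\cC_\eps(g^{N'},\psi^{N'})-\eta$. This vanishes on $\Sigma\cap\Omega'$.
\end{proof}

Let $(\bar g,\bar\psi)$ be a prepared pair, with $r'$ large. We use wave gauge relative to $\bar g$. Put
\[
V^a=g^{bc}(\Gamma^a_{bc}-\bar\Gamma^a_{bc}),\qquad \widehat\Box\psi=g^{ab}\bar\nabla_a\bar\nabla_b\psi=\Box\psi+V^a\nabla_a\psi .
\]
The \emph{reduced system} for $(g,A,\psi)$ is
\begin{align}
R_{ab}-\nabla_{(a}V_{b)}&=A_{ab},\label{red1}\\
\big(\widetilde\cE(g,A,\psi),\ \widehat\Box\psi-U'(\psi)\big)&=(1-\chi)\cF_\eps(\bar g,\bar\psi).\label{red2}
\end{align}
The triple $(\bar g,\Ric(\bar g),\bar\psi)$ solves \eqref{red1} exactly. It solves \eqref{red2} up to the residual
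\begin{equation}\label{residual}
\mathcal R=\chi\cF_\eps(\bar g,\bar\psi),\qquad\norm{\mathcal R}_{C^{r'-2n-4}}\le C\eps^{N'} .
\end{equation}
We take as unknowns $\psi$, $W_0=g$ and $W_j=-2\Box^{j-1}A$ for $1\le j\le n+1$. Bars denote their values for the above triple. We prescribe that these unknowns and their first time derivatives agree with the barred ones on $\Sigma$.

Say that $D^jW_i$ has \emph{order} $i+\max(j-1,0)$, and count $\psi$ like $W_0$. Let $\cO_k$ be the class of tensors that are smooth functions of the point and of quantities of order at most $k$, with bounds uniform in $\eps$. The dependence on the point may be through $\bar g$ and $\bar\psi$. For example, $T\in\cO_0$, while $\Rm$, $A$ and $\nabla A$ belong to $\cO_1$.

\begin{lemma}\label{graded}
The reduced system is equivalent to
\begin{gather}
L_g\psi=f_\psi,\qquad L_gW_j=W_{j+1}+f_j\quad(0\le j\le n),\label{sys1}\\
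p_{n+1}\eps^{n+1}L_gW_{n+1}+\sum_{j=0}^np_j\eps^jW_{j+1}=\sum_{k=0}^{n+1}\eps^ke_k,\label{sys2}
\end{gather}
where $f_\psi\in\cO_0$, $f_j\in\cO_j$ and $e_k\in\cO_k$. This is a graded system with $l(W_j)=j$ and $l(\psi)=0$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{red1} equals $-\frac12L_gg$ modulo $\cO_0$. For $j\ge1$ we have $\Box W_j-L_gW_j\in\cO_j$. This gives \eqref{sys1}.

Clearly $\nabla$ maps $\cO_k$ into $\cO_{k+1}$. We claim that, modulo \eqref{sys1}, so does $\Box$ on expressions without $\psi$, provided $k\le n$. By the chain rule it suffices to consider $L_gD^jW_i$, where $D^jW_i$ has order at most $k$. We have
\[
L_gD^jW_i=D^jW_{i+1}+D^jf_i+[L_g,D^j]W_i ,
\]
and each of the three terms has order at most $k+1$. This proves the claim.

Now $\Rm*\nabla\Box^qA+\nabla A*\Box^qA\in\cO_{q+1}$ and $\nabla^2\Box^qA\in\cO_{q+2}$. With the claim, Lemma~\ref{structure}\,(ii) and (A), we get $E_k\in\cO_k$. Trace reversal of the first equation in \eqref{red2} yields \eqref{sys2}.
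\end{proof}

\begin{proposition}\label{gauge}
Let $(g,A,\psi)$ be a sufficiently regular solution of the reduced initial value problem on $M$, with $g$ sufficiently close to $g_0$ in $C^0$. Then $(g,\psi)$ has the same Cauchy data as $(\bar g,\bar\psi)$ and solves \eqref{field} in the interior of $\cK$.
\end{proposition}

\begin{proof}
By a $k$-jet we mean the time derivatives of order at most $k$ on $\Sigma$. The $(2j+1)$-jet of $g$ and the $1$-jets of $A,\Box A,\dots,\Box^jA$ determine the $(2j+1)$-jet of $A$. By \eqref{red1} they then determine the $(2j+3)$-jet of $g$. The barred fields obey the same relations. Induction on $j\le n$ gives $g-\bar g=O(t^{2n+4})$. So the Cauchy data agree, and $V=O(t^{2n+3})$.

On $\Omega'$ we have $\widetilde\cE(g,A,\psi)=0$. Hence $\cE_\eps(g,\psi)=\widetilde\cE(g,\Ric,\psi)-\widetilde\cE(g,A,\psi)$ there. Since $E_k$ contains at most $2n$ derivatives of $A$, on $\Sigma\cap\Omega'$ this reduces to
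\[
\cE_\eps(g,\psi)=p_{n+1}\eps^{n+1}(g^{00})^{n+1}\partial_t^{2n+2}\sK(V).
\]
The constraints in \eqref{prepared} and the second formula in \eqref{K} now give $\partial_t^{2n+3}V=0$ on $\Sigma\cap\Omega'$.

Moreover, $\dv T=-(V^a\nabla_a\psi)\,d\psi$ on $\Omega'$. By Lemma~\ref{structure}\,(iii), the fields $\Box^iV$, with levels $i=0,\dots,n+1$, solve a linear homogeneous graded system on $\Omega'$. Their data vanish. The $g$-causal past of $\cK$ lies in $\Omega'$ if $g$ is close to $g_0$. Indeed, causal curves parametrised by $t$ are uniformly Lipschitz, and their limits as $g\to g_0$ are $g_0$-causal. So $V=0$ on $\cK$ by Lemma~\ref{leray}\,(iii). In the interior of $\cK$ we obtain $A=\Ric$ and $\widehat\Box=\Box$, and thus \eqref{field}.
\end{proof}

\section{Approximation error and approximation result}

\subsection{Equations and estimates for the error}

For a solution of the reduced initial value problem, we introduce the scaled errors
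\[
u_j=\eps^j(W_j-\bar W_j)\quad(0\le j\le n+1),\qquad v=\psi-\bar\psi .
\]
Subtracting the equations for the barred fields from \eqref{sys1} and \eqref{sys2} gives
\begin{equation}\label{error}
L_gu=\eps^{-1}\mathsf Mu+(r_0,\dots,r_{n+1}),\qquad L_gv=r_\psi ,
\end{equation}
where $u=(u_0,\dots,u_{n+1})$ and
\[
(\mathsf Mu)_j=u_{j+1}\quad(j\le n),\qquad(\mathsf Mu)_{n+1}=-p_{n+1}^{-1}\sum_{j=0}^np_ju_{j+1}.
\]
For $j\le n$ the remainders are
\[
r_j=\eps^j\big(f_j-\bar f_j-(g^{ab}-\bar g^{ab})D_aD_b\bar W_j\big).
\]
The remainder $r_\psi$ has the same form as $r_0$, plus a component of $\mathcal R$. Likewise $r_{n+1}$ consists of a component of $\mathcal R$ and of terms $\eps^k(f-\bar f)$ with $f\in\cO_k$ and $k\le n+1$.

Fix $s\ge4$. We measure the error by
\begin{equation}\label{y}
y(t)=\sum_{j=0}^{n+1}\ \sum_{k=0}^{n+1-j}\eps^k|u_j|_{s+1+k}+\sum_{k=0}^{n+1}\eps^k|v|_{s+1+k}.
\end{equation}
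For fixed $\eps$ this is equivalent to the norm in Lemma~\ref{leray}\,(ii).

\begin{proposition}\label{estimate}
Let $r'$ be large in terms of $s$ and $n$, and let $\eps$ be small. On any interval $[0,\tau]$ on which the solution exists and $y\le\eps^{n+1}$, we have
\[
y(t)\le C\Big(\eps^{-1/2}y(0)+\eps^{N'}+\int_0^ty(t')\,dt'\Big).
\]
\end{proposition}

\begin{proof}
The assumption gives $|W_i-\bar W_i|_{s+n+2-i}\le1$ and $|v|_{s+n+2}\le1$. Hence \eqref{moser} and Lemma~\ref{energy} apply with uniform constants. For $f\in\cO_j$ and $j+k\le n+1$ we obtain
\[
\eps^{j+k}|f-\bar f|_{s+k}\le C\sum_{i\le j}\eps^{j+k-i}|u_i|_{s+1+j+k-i}+C\eps^{j+k}|v|_{s+1+j+k}\le Cy .
\]
Together with \eqref{residual} this shows
\begin{equation}\label{rj}
\eps^k|r_j|_{s+k}\le C(y+\eps^{N'})\qquad(0\le k\le n+1-j).
\end{equation}
The same bound holds for $r_\psi$, with $j=0$. Lemma~\ref{energy} with $\mu=0$ then bounds the terms of $y$ that contain $v$.

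Next consider the terms with $k=0$. Here the coupling $\eps^{-1}u_{j+1}$ cannot be treated as a source. The constant matrix $\mathsf M$ has the eigenvectors $(1,z,\dots,z^{n+1})$, where $z$ runs through the distinct roots $m_1^2,\dots,m_{n+1}^2,0$ of $zP(z)$. Let $w_z$ be the coordinates of $u$ in this basis. They satisfy
\[
L_gw_z-\eps^{-1}z\,w_z=\text{a constant linear combination of }r_0,\dots,r_{n+1}.
\]
Since $z\ge0$, Lemma~\ref{energy} applies with $\mu^2=z/\eps$. Using \eqref{rj} with $k=0$ and changing back to $u$, we find
\[
\sum_j|u_j|_{s+1}(t)\le C\Big(\eps^{-1/2}y(0)+\int_0^t(y+\eps^{N'})\,dt'\Big).
\]

Finally let $1\le k\le n+1-j$, so that $j\le n$. We apply Lemma~\ref{energy} with $\mu=0$ to the untransformed equation $L_gu_j=\eps^{-1}u_{j+1}+r_j$:
\[
\eps^k|u_j|_{s+1+k}(t)\le C\Big(y(0)+\int_0^t\big(\eps^{k-1}|u_{j+1}|_{s+k}+\eps^k|r_j|_{s+k}\big)\,dt'\Big).
\]
Because $0\le k-1\le n+1-(j+1)$, the first term under the integral is one of the summands of $y$. The second is bounded by \eqref{rj}. Adding the estimates completes the proof.
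\end{proof}

\subsection{Approximation result}\label{result}

\begin{theorem}\label{precise}
Let $N\ge1$ and $r\ge2n+4$. There are $N'$ and $r'$ such that for every $C_1$ there exist $C_2,\eps_0>0$ with the following property. If $\eps\le\eps_0$ and $(\bar g,\bar\psi)$ is prepared with parameters $(N',r',C_1)$, then there is a pair $(g,\psi)$ on $M$ which has the same Cauchy data, solves \eqref{field} in the interior of $\cK$, and satisfies
\[
\norm{(g,\psi)-(g^N,\psi^N)}_{C^r(M)}\le C_2\eps^N .
\]
\end{theorem}

Being prepared is in effect a condition on Cauchy data alone. Suppose that given data satisfy the constraints and are within $O(\eps^{N'})$ of those of $(g^{N'},\psi^{N'})$ in $C^{r'}(\Sigma)$. Adding the Taylor polynomial of the difference to $(g^{N'},\psi^{N'})$ then gives a prepared pair. So Theorem~\ref{precise} is also a stability statement. If $\Omega=M$, one may take $\cK=M$.

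\begin{proof}
Choose $s\ge r+1$ so large that the solutions from Lemma~\ref{leray}\,(ii) are regular enough for Proposition~\ref{gauge}. Put
\[
N_0=(n+1)(s+n+3),\qquad N'=N_0+\max(N,n+2)+1,
\]
and let $r'$ be sufficiently large. By Lemmas~\ref{graded} and~\ref{leray}, the reduced problem has a maximal solution.

We first estimate $y(0)$. The errors and their first time derivatives vanish on $\Sigma$. The higher time derivatives in $y(0)$ are computed by the recursion of Lemma~\ref{leray}\,(i), in at most $s+n+3$ steps. The barred fields obey the same recursion up to derivatives of $\mathcal R$. Each step uses finitely many tangential derivatives and has Lipschitz constant $O(\eps^{-n-1})$ on bounded sets. As $N'>N_0$, induction and \eqref{residual} give $y(0)\le C\eps^{N'-N_0}$.

As long as $y\le\eps^{n+1}$, Proposition~\ref{estimate} and Gronwall's lemma yield
\[
y(t)\le Ce^{CT_0}\eps^{N'-N_0-1/2}\le\eps^{\max(N,n+2)}
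\]
for small $\eps$. This is strictly less than $\eps^{n+1}$. By continuity, the bound holds on the whole interval of existence. By Lemma~\ref{leray}\,(ii), that interval is $[0,T_0]$. Sobolev's inequality gives $\norm{(g,\psi)-(\bar g,\bar\psi)}_{C^r(M)}\le C\eps^N$, and \eqref{prepared} then gives the asserted estimate. The remaining claims follow from Proposition~\ref{gauge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in case {\rm(A)}]
By \cite{BS}, the spacetime is a product $\R\times\Sigma'$ with $g_0=-\beta^2dt^2+h_t$ and with Cauchy surfaces as slices. After a time translation, $\cK:=\overline O$ lies in $(0,T_0)\times\Sigma'$ for some $T_0$. If $\Sigma'$ is compact, take $\Sigma=\Sigma'$ and $\Omega=M$.

Otherwise let $\Omega$ be the part in $\{t\ge0\}$ of the chronological past of a compact neighbourhood of $\cK$ in $\{t<T_0\}$. By global hyperbolicity, $\overline\Omega$ is compact. So it lies in $[0,T_0]\times\operatorname{int}\Sigma''$ for a compact connected domain $\Sigma''\subset\Sigma'$ with smooth nonempty boundary. Let $\Sigma$ be the double of $\Sigma''$, and extend $\beta$, $h_t$ and $\psi_0$ smoothly to it. Past-directed causal curves from $\Omega$ never reach $\partial\Sigma''$, so $\Omega$ still contains the causal past of its points. Also $\Sigma\not\subset\overline\Omega$.

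In both cases (S) holds. The assertion follows from Theorems~\ref{formal}, \ref{constraints} and~\ref{precise}.
\end{proof}

\subsection{Quadratic gravity with two different masses}\label{stelle}

We now prove Theorems~\ref{constraints} and~\ref{precise} in case (B). Theorem~\ref{formal} and the deduction of Theorem~\ref{main} need no change. Put $\kappa=\frac16(m_0^{-2}-m_1^{-2})$, and let $\widetilde\cE$ be given by Lemma~\ref{structure} for $n=0$ and $\cL_\eps=0$. Then
\[
\cE_\eps=\widetilde\cE(g,\Ric,\psi)-\eps\kappa B(g,R),\qquad
B(g,\rho):=2(\nabla^2\rho-g\Box\rho)-2\rho\,\Ric+\tfrac12g\rho^2 .
\]
A direct computation gives
\begin{equation}\label{B}
\dv B(g,\rho)=\rho\,d(\rho-R),\qquad\tr B(g,\rho)=-6\Box\rho+2\rho(\rho-R).
\end{equation}
Moreover,
\[
m_1^2E_1(g,\Ric)_{ab}=-2R_{acbd}R^{cd}+RR_{ab}+\tfrac12g_{ab}\big(R_{cd}R^{cd}-\tfrac12R^2\big)
\]
is trace-free. Hence $\tr\cE_\eps=\eps m_0^{-2}\Box R-R-\tr T$. The components $B(g,\rho)(\nabla t,\cdot)$ contain no second time derivative of $\rho$, so $\cC_\eps$ again depends only on the Cauchy data.

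\emph{Constraints.} In Step 2 of the proof of Theorem~\ref{constraints}, \eqref{Qij} shows that the variation of $R$ is $\equiv\beta^{-2}Q_{00}$ up to first order in $t$. Using \eqref{bianchi}, we find that \eqref{linC} holds with $P(\eps\Delta)$ replaced by $1+\eps\Lambda$, where
\[
\Lambda(f,\xi)=\big(-(m_1^{-2}+2\kappa)\Delta f,\ -m_1^{-2}\Delta\xi-2\kappa\,d\dv\xi\big).
\]
Since $m_1^{-2}+2\kappa=\frac13m_0^{-2}+\frac23m_1^{-2}>0$, the operator $\Lambda$ is self-adjoint with positive definite principal symbol. So $1+\eps\Lambda$ satisfies \eqref{elliptic} for small $\eps$, and Step 3 is unchanged.

\emph{Reduced system.} We add an unknown $\rho$ of level $0$, with the initial value and first time derivative of $\bar\rho=R(\bar g)$. In \eqref{red2} we replace $\widetilde\cE$ by $\widetilde\cE-\eps\kappa B(g,\rho)$, and we add the equation
\begin{equation}\label{rho}
\eps m_0^{-2}\widehat\Box\rho-\rho-\tr T=(1-\chi)\tr_{\bar g}\cE_\eps(\bar g,\bar\psi).
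\end{equation}
The system is still graded, and the barred fields solve it up to components of $\mathcal R$.

\emph{Error estimate.} Put $w=\eps(\rho-\bar\rho)$ and add $|v|_{s+2}+|w|_{s+2}$ to $y$. Neither $\widehat\Box$ nor $T$ contains derivatives of $g$. Hence, while $y\le\eps$,
\[
|L_gv|_{s+1}+|L_gw-\eps^{-1}m_0^2w|_{s+1}\le C\big(|u_0|_{s+1}+|v|_{s+2}+|w|_{s+2}+\eps^{N'}\big).
\]
So Lemma~\ref{energy} bounds the new terms of $y$. The new contribution to $r_1$ satisfies
\[
\eps|B(g,\rho)-B(\bar g,\bar\rho)|_s\le C\big(|w|_{s+2}+\eps|u_0|_{s+2}\big)\le Cy .
\]
Thus Proposition~\ref{estimate} remains true, and so does the bound on $y(0)$.

\emph{Propagation of the gauge.} As before, $g-\bar g=O(t^4)$. Hence $\rho-R$ and $\sigma:=\rho-\tr A$ are $O(t^2)$. It follows that $B(g,\rho)(\nabla t,\cdot)=B(g,R)(\nabla t,\cdot)$ on $\Sigma$, and the constraints give $V=O(t^4)$ on $\Sigma\cap\Omega'$ exactly as in Proposition~\ref{gauge}.

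Note that $\rho-R=\sigma-\dv V$. On $\Omega'$, subtract \eqref{rho} from the trace of $\widetilde\cE-\eps\kappa B(g,\rho)=0$. By \eqref{B} and $\tr E_1(g,\Ric)=0$, this expresses $\Box\sigma$ linearly in $\sigma$, $V$ and $\nabla V$. By \eqref{B} and Lemma~\ref{structure}\,(iii), the divergence of the same equation expresses $\Box^2V$ linearly in $\nabla\sigma$, $\nabla\Box V$ and the $\nabla^jV$ with $j\le2$. Thus $(V,\Box V,\sigma)$, with levels $(0,1,1)$, solves a linear homogeneous graded system with vanishing data. So $V=0$, $A=\Ric$ and $\rho=R$ in the interior of $\cK$. The proof of Theorem~\ref{precise} now applies word for word. \qed

\section{Concluding remarks}

The relation to \cite{GSS} is clearest for $n=0$, where \eqref{error} reads
\[
L_gu_0=\eps^{-1}u_1+r_0,\qquad L_gu_1=\eps^{-1}m_1^2u_1+r_1 .
\]
The second equation gives $\eps^{-1}u_1=m_1^{-2}(L_gu_1-r_1)$. Inserting this into Duhamel's formula for $u_0$ and integrating by parts removes the factor $\eps^{-1}$ and leaves the boundary term $m_1^{-2}u_1$. The resulting variable $u_0-m_1^{-2}u_1$ is the coordinate $w_z$ with $z=0$ in Proposition~\ref{estimate}.

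This variable is less regular than the metric, and one cannot expect the transformation to help at all frequencies. The frequencies $|\xi|$ and $(|\xi|^2+m_j^2/\eps)^{1/2}$ stay apart only for $|\xi|\lesssim\eps^{-1}$, and they become resonant beyond that. This is why each additional derivative in \eqref{y} carries the weight $\eps$, rather than the weight $\sqrt\eps$ suggested by the masses. It is also the origin of the powers of $\eps$ in (A).

Finally, our results have two limitations. The data must agree with the formal solution to a high polynomial order, which we have not optimised, so ghost oscillations of large amplitude are not covered. The constants also depend on the compact region, so nothing is claimed about the behaviour as $t\to\infty$ at fixed $\eps$.

\begin{thebibliography}{99}
\bibitem{BS} A.~N. Bernal, M. S\'anchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, Comm. Math. Phys. 257 (2005).
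\bibitem{BK} G. Browning, H.-O. Kreiss, Problems with different time scales for nonlinear partial differential equations, SIAM J. Appl. Math. 42 (1982).
\bibitem{CS} J. Corvino, R. Schoen, On the asymptotics for the vacuum Einstein constraint equations, J. Differential Geom. 73 (2006).
\bibitem{FHK} P. Figueras, A. Held, \'A.~D. Kov\'acs, Well-posed initial value formulation of general effective field theories of gravity, arXiv:2407.08775.
\bibitem{FKY} P. Figueras, \'A.~D. Kov\'acs, S. Yao, Stable non-linear evolution in regularised higher derivative effective field theories, arXiv:2505.00082.
\bibitem{FW} \'E.~\'E. Flanagan, R.~M. Wald, Does back reaction enforce the averaged null energy condition in semiclassical gravity?, Phys. Rev. D 54 (1996).
\bibitem{GSS} M. Griesemer, J. Schmid, G. Schneider, On the dynamics of the mean-field polaron in the weak-coupling limit, arXiv preprint (2016).
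\bibitem{Gues} O. Gu\`es, D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires, Asymptotic Anal. 6 (1993).
\bibitem{KR} \'A.~D. Kov\'acs, H.~S. Reall, Well-posed formulation of Lovelock and Horndeski theories, Phys. Rev. D 101 (2020).
\bibitem{LM} P.~G. LeFloch, Y. Ma, The general-relativistic limit of $f(R)$ gravity, arXiv:2610.38795.
\bibitem{Leray} J. Leray, \emph{Hyperbolic Differential Equations}, Institute for Advanced Study, Princeton, 1953.
\bibitem{Moncrief} V. Moncrief, Spacetime symmetries and linearization stability of the Einstein equations I, J. Math. Phys. 16 (1975).
\bibitem{Noakes} D.~R. Noakes, The initial value formulation of higher derivative gravity, J. Math. Phys. 24 (1983).
\bibitem{PU} A. Pais, G.~E. Uhlenbeck, On field theories with non-localized action, Phys. Rev. 79 (1950).
\bibitem{RW} H.~S. Reall, C.~M. Warnick, Effective field theory and classical equations of motion, J. Math. Phys. 63 (2022).
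\bibitem{Stelle} K.~S. Stelle, Classical gravity with higher derivatives, Gen. Relativity Gravitation 9 (1978).
\bibitem{TAB} F. Thaalba, F. Abalos, M. Bezares, Higher-derivative gravitational effective field theories are generically weakly hyperbolic, arXiv:2607.11879.
\end{thebibliography}

\end{document}
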